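\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Chords, Fans and Tropical Convexity]
{Chords, Fans and Tropical Convexity for Measured Laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main results of Penner's paper on tropical lambda lengths. The first identifies the points of Thurston's boundary that are limits of a given cell of decorated Teichm\"uller space, and we derive it from one estimate on the chords of a cyclic polygon. The second, contributed by Dylan Thurston, simplifies a triangulation by flips, and we prove it by naming the flips. Two examples show where the original statements need amendment.
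\end{abstract}

\maketitle

\section*{Introduction}

An ideal triangulation $\Delta$ of a punctured surface $F$ carries two systems of coordinates. Lambda lengths $\lambda:\Delta\to\mathbb R_{>0}$ describe decorated hyperbolic structures \cite{P87}, and measures $\mu:\Delta\to\mathbb R$ describe decorated measured laminations \cite{PP}. In \cite{P}, Penner studies the passage from the first to the second by means of the following condition.

\vskip 2mm

\noindent\underline{Tropical Triangle Inequality TT}: on each triangle, the largest of the three values of $\mu$ occurs at least twice.

\vskip 2mm

\noindent A decorated lamination is \emph{balanced} for an ideal cell decomposition $\Delta'$ if TT holds on every triangulation containing $\Delta'$.

The first main result \cite[Theorem 4.2]{P}, which extends the work of Penner and McShane \cite{PM}, is that the limits of the cell $C(\Delta')$ in Thurston's boundary are the balanced laminations, and that these have closed leaves (see Theorem \ref{T:cells}). Its proof treats the generic case first. It then uses the existence and uniqueness theorem for cyclic polygons and a tropical counterpart, obtained by cases and induction. A further induction shows that the leaves are closed.

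We keep the cyclic polygons and the paths $e^{t\mu}$ of that proof, but we organize everything around a min--max formula which appears there at the end of the proof of Proposition 3.5. The point is that this formula already holds for lambda lengths, up to a bounded factor (see Lemma \ref{L:chord}). This gives both directions of the theorem for all cells at once. It also covers sequences whose leading term records only the decoration, which \cite{P} does not discuss. The leaves are closed because the distance to the nearer end of an edge is constant along them.

The second main result \cite[Theorem 5.2 and Corollary 5.4]{P} is due to D.~Thurston. If the sorted list of perimeters of triangles is not minimal, then neutral flips followed by one more flip will lower it (see Theorem \ref{T:flips}). The original argument uses connectivity of the flip graph, a diamond lemma with four cases, and a perturbation to a generic lamination. We use none of these. Where TT fails, one explicit flip lowers the list. Where TT holds, we slide one triangle around a puncture. If neither move is available, then the list can be read off from the lamination. The closest earlier argument is that of Bell and Webb \cite[Proposition 2.3 and Lemma 3.4]{BW}, who minimize the total weight of a single curve. Our slide adapts theirs, which rests on Mosher's method of flipping along an arc \cite{M}.

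Two points in the statements of \cite{P}, which we cite in its arXiv version, need amendment. An individual leaf of a limit lamination need not satisfy TT (Remark \ref{R:leaf}). Also, a neutral flip must be understood as one giving equality in the tropical face condition, as in the proof of \cite[Lemma 2.2]{P}. If it is required to preserve the entire list, then the second result is false (Remark \ref{R:neutral}).

The coordinate theory that we assume, all of which \cite{P} also assumes, is stated in \S\ref{S:back}. Closed leaves are treated in \S\ref{S:height} and the chord estimate in \S\ref{S:chords}. The two main results are proved in \S\ref{S:cells} and \S\ref{S:flips}, and the latter depends only on \S\S\ref{S:back}--\ref{S:height}.

\section{Notation and Background}\label{S:back}

Let $F$ have genus $g$, $s\geq1$ punctures and negative Euler characteristic. An ideal triangulation $\Delta$ has $N=6g-6+3s$ edges, and its triangles have $2N$ corners in all. A subset $\Delta'\subseteq\Delta$ is an \emph{ideal cell decomposition} if its complementary regions are polygons. We view triangles and polygons in the universal cover, so that their sides and vertices count as distinct. We often write an arc for its lambda length or for its measure, which we also call its \emph{weight}.

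The quadrilateral about an edge $e$ has consecutive sides $a,b,c,d$, where $e$ separates $a,b$ from $c,d$, and its other diagonal is $f$. The \emph{flip} of $e$ replaces the triangles $(a,b,e)$, $(c,d,e)$ by $(b,c,f)$, $(a,d,f)$. It is possible unless $e$ is the doubled side of a self-folded triangle.

Let $\pi:\widetilde{\mathcal T}\to\mathcal T$ be the projection from decorated Teichm\"uller space to Teichm\"uller space.

\begin{theorem}[\cite{P87}]\label{T:lambda}
Lambda lengths identify $\widetilde{\mathcal T}$ with $\mathbb R_{>0}^\Delta$ and obey the Ptolemy equation $ef=ac+bd$. Define the simplicial coordinate $E$ of an edge $e$ by
\begin{equation}\label{E:simp}
eE=\frac{a^2+b^2-e^2}{ab}+\frac{c^2+d^2-e^2}{cd}.
\end{equation}
The cell $C(\Delta')$ is given by $E>0$ on $\Delta'$ and $E=0$ on $\Delta-\Delta'$.
\end{theorem}

Let $\mathcal{ML}_0$ be the space of compactly supported measured laminations. Its projectivization $\mathcal{PL}_0$ is Thurston's boundary of $\mathcal T$. A \emph{decoration} of a lamination assigns a real weight to the \emph{collar} curve about each puncture.

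\begin{theorem}[\cite{PP}; see also \cite{FG}]\label{T:PP}
Measures identify the space of decorated measured laminations with $\mathbb R^\Delta$ and obey the tropical Ptolemy equation $e+f=\max\{a+c,b+d\}$. Forgetting the decoration identifies $\mathcal{ML}_0$ with $\mathbb R^\Delta/K$, where $K$ is the span of the collars. A sequence $\pi(\lambda_i)$ converges to $[\mathcal L]\in\mathcal{PL}_0$ if and only if there are positive numbers $\varepsilon_i\to0$ with $\varepsilon_i\log\lambda_i\to\mathcal L$ in $\mathbb R^\Delta/K$.
\end{theorem}

Raising all collar weights equally adds a constant to the weight of every arc. This affects neither TT nor any comparison of perimeters, so in \S\ref{S:height} and \S\ref{S:flips} we may suppose that the collar weights are positive. Then $\mu$ has the usual picture as a measured foliation with respect to any triangulation \cite{PP}. Each edge $e$ has transverse length $\mu(e)$. A triangle $(a,b,e)$ is filled by three bands of leaves, one about each corner, and the band between $a$ and $b$ has width $(a+b-e)/2$. The bands meet at a three-pronged singularity, the \emph{center} of the triangle.

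\section{Heights and Closed Leaves}\label{S:height}

A triangle satisfying TT has weights $(b,M,M)$ with $b\leq M$. We call $b$ its \emph{base} and the opposite corner its \emph{apex}, and we call the triangle \emph{tall} if $b<M$. The bands at the two base corners have width $b/2$, and the band at the apex has width $M-b/2$.

\begin{lemma}\label{L:height}
Suppose that $\mu$ satisfies {\rm TT} on $\Delta$. For a point $x$ of an edge, let the height $h(x)$ be its distance to the nearer end of that edge. Then $h$ is constant along leaves, and it equals the least transverse measure of a path to a puncture. In particular, $\mu$ is a weighted multicurve, and each of its curves crosses each edge at most twice.
\end{lemma}

\begin{proof}
A segment of leaf at distance $u\leq b/2$ from a base corner has height $u$ at both ends. A segment about the apex meets two sides of equal length at equal distances from the apex, so its ends also have equal heights. Thus $h$ extends to a continuous function constant on leaves.

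This function vanishes at the punctures and varies at unit rate across the leaves. It therefore bounds from below the measure of any path to a puncture. The bound is attained by following a leaf to an edge and that edge to its nearer end.

Finally, an edge has at most two points of any given height. So a leaf meets it at most twice, and every nonsingular leaf closes up.
\end{proof}

The central bands removed one at a time in \cite[Lemma 2.3]{P} are unions of level sets of $h$.

\section{Chords of Cyclic Polygons}\label{S:chords}

Fix an ideal cell decomposition $\Delta'\subseteq\Delta$ whose polygons have at most $n$ sides. A \emph{chord} is a side or diagonal of one of these polygons, and $D$ is the finite set of arcs in $F$ underlying the chords. Thus $\mu$ is balanced exactly when TT holds on every triangle of chords in a polygon.

The ends of a chord $d$ divide the boundary of its polygon into two paths of sides, $A$ and $A'$. If $d$ is a side, then one of these is $d$ itself. For a function $w$ on $D$, put
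$$m_w(d)=\min\Bigl\{\max_A w,\ \max_{A'}w\Bigr\}.$$

\begin{lemma}\label{L:chord}
Let $\lambda$ lie in the closure of $C(\Delta')$. Then the lambda lengths of the chords of each polygon are the Euclidean lengths of the chords of a polygon inscribed in a circle, and every chord $d$ satisfies
$$m_\lambda(d)\leq\lambda(d)\leq n\,m_\lambda(d).$$
\end{lemma}

\begin{proof}
The first assertion goes back to \cite{P87}, and we include the argument. Suppose that $e\geq a+b$ in some triangle of $\Delta$, and take the longest such $e$. The first term of \eqref{E:simp} is at most $-2$, so the second is at least $2$. This says that $|c-d|\geq e$, so the larger of $c,d$ is a longer edge of the same kind, a contradiction.

Each triangle of $\Delta$ can therefore be drawn in the Euclidean plane. Then \eqref{E:simp} reads
\begin{equation}\label{E:cos}
eE=2\cos\theta+2\cos\theta',
\end{equation}
where $\theta,\theta'$ are the angles opposite $e$. For $e\notin\Delta'$ we get $\theta+\theta'=\pi$, so the two triangles, laid on opposite sides of $e$, have the same circumcircle. Each polygon is thus inscribed in a circle. Euclidean lengths and lambda lengths agree on all its chords because both obey the Ptolemy equation.

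The upper bound is now the triangle inequality along $A$ and along $A'$. For the lower bound, one of the two circular arcs cut off by $d$ is at most a semicircle, and no side inscribed in that arc is longer than $d$.
\end{proof}

\begin{proposition}\label{P:three}
The following conditions on $\mu:D\to\mathbb R$ are equivalent:
\begin{enumerate}
\item[i)] $\mu$ is the measure of a balanced decorated lamination;
\item[ii)] $\mu(d)=m_\mu(d)$ for every chord $d$;
\item[iii)] there is a path $\lambda_t\in C(\Delta')$, $t\geq1$, with $\log\lambda_t-t\mu$ bounded on $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i $\Rightarrow$ ii) Let $d$ have ends $x,y$. Applying TT repeatedly along $A$ and $A'$ gives $\mu(d)\leq m_\mu(d)$. Suppose that the inequality is strict. Each path then contains a side heavier than $d$, and by TT some end of this side is joined to $x$ by a chord heavier than $d$. So there are vertices $u,v$ on opposite sides of $d$ with $\mu(xu),\mu(xv)>\mu(xy)$. Now TT gives $\mu(yu)=\mu(xu)$, and the tropical Ptolemy equation gives
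$$\mu(uv)\geq\mu(xu)+\mu(xv)-\mu(xy)>\max\{\mu(xu),\mu(xv)\},$$
contrary to TT.

\vskip 2mm

\noindent(ii $\Rightarrow$ iii) Let $w_1,\dots,w_k$ be the values of $\exp(t\mu)$ on the sides of a polygon. Condition ii), applied to the sides, says that the largest value occurs at least twice. As $k\geq3$, the sum $\sum_j\arcsin(w_j/2R)$ exceeds $\pi$ when $2R=\max w_j$. It decreases to zero as $R$ grows, so it equals $\pi$ for a unique larger $R$, which depends continuously on $t$. Chords of lengths $w_1,\dots,w_k$, each cutting off less than a semicircle, then close up around the circle of radius $R$.

Do this for each polygon, and let $\lambda_t$ give the edges of $\Delta$ their Euclidean lengths. The two angles opposite a diagonal add up to $\pi$, and every angle opposite a side is acute. Hence $\lambda_t\in C(\Delta')$ by \eqref{E:cos}. Since $m_{\lambda_t}(d)=\exp(t\,m_\mu(d))=\exp(t\mu(d))$, Lemma \ref{L:chord} gives $0\leq\log\lambda_t-t\mu\leq\log n$.

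\vskip 2mm

\noindent(iii $\Rightarrow$ i) Take logarithms in the Ptolemy equations and triangle inequalities within each polygon, divide by $t$, and let $t\to\infty$. The resulting tropical Ptolemy equations show that $\mu$ agrees on $D$ with the lamination whose coordinates are $\mu|_\Delta$. The triangle inequalities become TT.
\end{proof}

\section{Limits of Cells}\label{S:cells}

\begin{theorem}\label{T:cells}
Let $\Delta'$ be an ideal cell decomposition contained in an ideal triangulation $\Delta$. A point $[\mathcal L]\in\mathcal{PL}_0$ is the limit of a sequence $\pi(\lambda_i)$ with $\lambda_i\in C(\Delta')$ if and only if some decoration of $\mathcal L$ is balanced for $\Delta'$. In that case it is also the limit of a path in $\pi(C(\Delta'))$, and every leaf of $\mathcal L$ is a simple closed curve crossing each edge of $\Delta$ at most twice. In particular, only finitely many curves occur as leaves of limits of the cell.
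\end{theorem}

\begin{proof}
If $\mu$ is a balanced decoration of $\mathcal L$, then the path in Proposition \ref{P:three} converges to $[\mathcal L]$ by Theorem \ref{T:PP}.

Conversely, take any $\lambda\in C(\Delta')$ and list the values of $\log\lambda$ on $D$ in increasing order. Break the list into blocks at each gap larger than $\log n$, and replace each value by the least in its block. The resulting function $\mu$ is within $|D|\log n$ of $\log\lambda$. This rounding is monotone, so it commutes with maxima and minima. By Lemma \ref{L:chord}, $\log\lambda(d)$ and $\log m_\lambda(d)$ lie in the same block. Hence $\mu(d)=m_\mu(d)$ for every chord, and $\mu$ is balanced.

If now $\pi(\lambda_i)\to[\mathcal L]$, then rounding and Theorem \ref{T:PP} give balanced measures $\varepsilon_i\mu_i$ converging to $\mathcal L$ in $\mathbb R^\Delta/K$. By condition ii), the balanced measures form a finite union of closed polyhedral cones. Their linear image in $\mathbb R^\Delta/K$ is again such a union, so it is closed and contains $\mathcal L$.

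The remaining assertions follow from Lemma \ref{L:height}, since a curve is determined by its intersection numbers with $\Delta$.
\end{proof}

\begin{remark}\label{R:leaf}
In \cite[Theorem 4.2]{P} the bound is three rather than two, and each leaf is also said to satisfy TT. The latter can fail. Triangulate a once-punctured surface of genus two using a separating arc. The dual graph then contains two disjoint cycles joined by a path. Weight $2$ on this subgraph and $0$ elsewhere satisfies TT, and it describes the boundary of a neighborhood of the subgraph. One boundary curve runs once along each cycle and twice along the path, so it has weights $(2,1,1)$ on some triangle. A decoration only adds a constant to these.
\end{remark}

\section{Minimizing Perimeters}\label{S:flips}

Fix any decorated measured lamination $\mu$. The \emph{perimeter} of a triangle is the sum of its three weights. Let $\mu(\Delta)$ be the list of perimeters in decreasing order, and compare such lists lexicographically. A flip is \emph{neutral} if it preserves the larger of the two perimeters in its quadrilateral:
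$$e+\max\{a+b,c+d\}=f+\max\{a+d,b+c\}.$$
This is the case of equality in the tropical face condition of \cite{P}.

\begin{theorem}\label{T:flips}
If $\mu(\Delta)$ is not minimal among all ideal triangulations, then there is a sequence of fewer than $2N$ neutral flips, followed by a flip which lowers the list to a value below $\mu(\Delta)$. If {\rm TT} fails on $\Delta$, then no neutral flips are needed.
\end{theorem}

The first lemma flips the edge singled out in the proof of \cite[Lemma 2.2]{P}.

\begin{lemma}\label{L:one}
If {\rm TT} fails on $\Delta$, then a single flip lowers $\mu(\Delta)$.
\end{lemma}

\begin{proof}
Among the edges which are strictly heaviest in some triangle, take a heaviest one, say $e>a,b$. It occurs only once in that triangle, so it can be flipped. By symmetry we may suppose that $f=a+c-e$. The new perimeters are
$$2a+c+d-e\qquad\text{and}\qquad a+b+2c-e.$$
The first is less than $c+d+e$. If $c\leq e$, then the second is at most $a+b+e$. If $c>e$, then $c\leq d$ by the choice of $e$, and the second is also less than $c+d+e$. Either way the list drops.
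\end{proof}

Now suppose that TT holds. A \emph{fan} is a sequence $e_0,\dots,e_{k+1}$ of consecutive ends of edges about a puncture, with $k\geq1$, in which each of $e_1,\dots,e_k$ is heavier than both $e_0$ and $e_{k+1}$. We allow $e_{k+1}=e_0$. The first and last of the $k+1$ corners of a fan are base corners of tall triangles. The fan is \emph{closed} if they are the two base corners of one triangle, and it is \emph{open} otherwise. We call $\Delta$ \emph{reduced} if TT holds and every fan is closed.

\begin{lemma}\label{L:slide}
If {\rm TT} holds on $\Delta$ and some fan is open, then fewer than $2N$ neutral flips lower one perimeter and preserve the others. The last of these flips itself lowers the list.
\end{lemma}

\begin{proof}
Write $b=e_0$ and $b'=e_{k+1}$, reversing the fan if necessary so that $b\leq b'$. Let $t=PQZ$ be the triangle containing the first corner $Q$, with base $b=PQ$ and sides $a=PZ$ and $e=QZ$ of equal weight. The corner $P$ is not in the fan. Indeed, being adjacent to $b$, it could only be the last corner, and the fan is open. In particular, $t$ is not folded along $e$.

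Let $t'=QZW$ be the triangle across $e$, with $c=QW$ and $d=WZ$, and flip $e$. We have $b\leq\min\{c,e\}$ because $e$ and $c$ are the next two terms of the fan, and $d\leq\max\{c,e\}$ by TT. Hence
$$f=\max\{e+c,b+d\}-e=c.$$
The new triangle $PZW$ thus has the same weights as $t'$. The new triangle $PQW$, which we again call $t$, has weights $(b,c,c)$ in place of $(b,e,e)$. So TT persists. The flip is neutral: if $c=e$, then no perimeter changes, and otherwise $d=\max\{c,e\}$, so that $c+d+e$ is the larger perimeter both before and after.

If $k=1$, we stop. If $k>1$, then $f=c>b'$, so the same two ends still bound an open fan, and we repeat. At each repetition, the corners of $t'$ at $Q,Z,W$ have been traded for corners at $P,Z,W$. The corner at $Q$ was in the fan and the one at $P$ is not, while those at $Z$ and $W$ keep their status. So the number of corners of the fan outside $t$ drops by one, and we stop after fewer than $2N$ flips.

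At the end $t$ has weights $(b,b',b')$, whereas its two equal sides were heavier than $b'$ at every earlier stage. The other perimeters are unchanged.
\end{proof}

\begin{lemma}\label{L:same}
All reduced triangulations have the same list of perimeters.
\end{lemma}

\begin{proof}
Let $\Delta$ be reduced. By Lemma \ref{L:height}, $\mu$ is a weighted multicurve, in which we include the collars. The nonsingular leaves fill one cylinder for each curve, of width equal to its weight. The singular leaves form a trivalent graph whose vertices are the centers. The components of this graph are spines of the complementary regions $R$ of the multicurve, other than the punctured disks. So $R$ accounts for $-2\chi(R)$ triangles. Their centers have a common height $h(R)$, so each has base $2h(R)$.

By Lemma \ref{L:height} again, $h(R)$ is the least total weight crossed by a path from $R$ to a puncture. On a cylinder of width $w$ between $R$ and $R'$, the height at distance $x$ from $R$ is $\min\{h(R)+x,\,h(R')+w-x\}$, where $h(R')=0$ for a punctured disk. None of this depends on $\Delta$. Call an end of a cylinder \emph{rising} if $h$ increases as one enters through it. It is enough to show that the tall triangles of $R$ correspond bijectively to the rising ends on its spine, and that the equal sides of each have weight twice the maximum of $h$ on the corresponding closed cylinder.

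On moving from a center toward a corner of its triangle, one enters a cylinder, and every end on the spine is entered in this way. The end is rising exactly when the corner is the apex of a tall triangle.

So let $t$ be tall, with weights $(b,M,M)$. Start at an end of its base and turn about the puncture, through $t$, as far as the first edge lighter than $M$. This gives a fan, which is closed. Each inner corner of the fan lies between edges of weight at least $M$, so its band has width at least $M/2$. For $b/2\leq u<M/2$, consider the leaf crossing the equal sides of $t$ at distance $u$ from the base corners. It continues through these bands and closes up. It meets no center, except that for $u=b/2$ it passes once through the center of $t$.

The end entered toward the apex of $t$ is therefore this last loop, and it is entered toward no other corner. Moreover, its closed cylinder reaches height $M/2$. It reaches no higher, because a side of $t$ crosses it completely on the way to the apex, and $h\leq M/2$ on that side.
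\end{proof}

\begin{proof}[Proof of Theorem \ref{T:flips}]
By Lemmas \ref{L:one} and \ref{L:slide}, we need only show that a reduced triangulation $\Delta$ is minimal. In this case $\mu$ is a weighted multicurve. Every perimeter is then a nonnegative integral combination of finitely many positive weights, so only finitely many values lie below any bound. Starting from any triangulation $\Delta_1$, the moves of those two lemmas must therefore stop, and they stop at a reduced triangulation $\Delta_2$. Lemma \ref{L:same} gives $\mu(\Delta_1)\geq\mu(\Delta_2)=\mu(\Delta)$.
\end{proof}

\begin{corollary}
A triangulation minimizing $\mu(\Delta)$ exists if and only if all leaves of $\mu$ are closed. In that case the flips of Lemmas \ref{L:one} and \ref{L:slide} lead from any triangulation to a minimizer, and every minimizer satisfies {\rm TT}.
\end{corollary}

\begin{proof}
A minimizer satisfies TT by Lemma \ref{L:one}, so the leaves are closed by Lemma \ref{L:height}. Conversely, if the leaves are closed, then the moves stop as above at a reduced, hence minimal, triangulation.
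\end{proof}

The further minimization of total weight in \cite[Corollary 5.4]{P} is unnecessary, since the total weight is half the sum of the perimeters.

\begin{remark}\label{R:neutral}
One cannot ask that the neutral flips in Theorem \ref{T:flips} preserve the whole list. On the sphere with punctures $P,Q,Z,Z'$, join $P$ to $Q$ by two arcs $b,c$ which together separate $Z$ from $Z'$. Add a loop $e$ at $Q$ around $Z$, a loop $e'$ at $P$ around $Z'$, and the arcs $r=QZ$ and $r'=PZ'$ inside these loops. Take
$$b=0,\qquad c=e=e'=2,\qquad r=r'=3,$$
so that the list is $(8,8,4,4)$. The edges $r,r'$ cannot be flipped. Flipping $b$ gives $(8,8,8,8)$, flipping $e$ or $e'$ gives $(8,8,6,4)$, and flipping $c$ gives a weighted triangulation of the same form as before. Thus no sequence of flips preserving the list can be followed by one that lowers it. Yet the list is not minimal: the neutral flips of $e$, $r$ and $c$, in this order, give
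$$(8,8,4,4)\to(8,8,6,4)\to(8,8,4,4)\to(8,8,4,0).$$
\end{remark}

\end{document}
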